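\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[total={6.5in,8.75in}]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}

\title{An Exact Birkhoff-Average Test for Rotational Invariant Circles of Twist Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sander and Meiss identify the rotational invariant circles of an area-preserving map, without using a reversing symmetry, by applying two empirical cutoffs to weighted Birkhoff averages. For twist maps we replace the cutoffs by an exact criterion. A point lies on a rotational invariant circle if and only if, for every $T$, its time-$T$ average of the angular velocity is attained nowhere else on its vertical line. No smoothness of the circle, arithmetic condition, or closeness to integrability is needed. An orbit that passes the test at time $T$ runs along a curve with flux $O(T^{-2})$, and the standard map shows that this exponent is optimal. With finitely many initial conditions the test never rejects a circle, and the accepted fraction converges to the true one.
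\end{abstract}

\section{Introduction}

When an integrable area-preserving map is perturbed, some of its rotational invariant circles survive, while others give way to island chains, cantori and chaotic orbits. The survivors block transport, so one would like to know which initial conditions lie on them. The usual examples are maps of the cylinder $M=\bT\times\bR$ of the form
\begin{equation}\label{eq:map}
 x_{t+1}=x_t+\Omega(y_{t+1}),\qquad y_{t+1}=y_t+F(x_t).
\end{equation}
The standard map has $\Omega(y)=y$ and $F(x)=-\frac{k}{2\pi}\sin 2\pi x$. Greene's residue method \cite{Gre79} locates the breakup of its circles very accurately, but in practice it depends on a reversing symmetry.

Sander and Meiss \cite{SM20} gave a method that needs no symmetry. They discard an orbit as chaotic if two successive weighted Birkhoff averages agree to fewer than $5.5$ digits. They discard it as an island if the smallest denominator of a rational near its rotation number falls outside a chosen range. The method is effective, but it makes errors by design. The second cutoff retains about $81\%$ of random rotation numbers, so it loses nearly a fifth of the circles even when $k=0$.

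The theory of these averages has since been sharpened. The superconvergence theorem of Das and Yorke \cite{DY18} now has exponential and optimal forms \cite{TL25,TL26}, Ruth and Bindel \cite{RB24} adapt the weights to the orbit, and Marklof \cite{Mar24} derived the observed statistics of the denominators. The convergence theorems start from an orbit that is sufficiently regularly conjugate to a rotation. They do not show that an accepted orbit lies on a circle, and they do not cover every circle, since a circle need not be differentiable \cite{Wan26}.

In this paper we use the same orbits as \cite{SM20}, but compare them with one another. Fix a vertical line $x=x_0$, lift $x$ to $\bR$, and consider the unweighted average
\begin{equation}\label{eq:B}
 B_T(y)=\frac1T\sum_{t=1}^{T}\Omega(y_t)=\frac{x_T-x_0}{T},\qquad y_0=y .
\end{equation}
We say that $y$, or its orbit, \emph{passes at time $T$} if
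\begin{equation}\label{eq:test}
 B_T(y')\neq B_T(y)\quad\text{for all } y'\neq y .
\end{equation}
For every twist map in the class of \S\ref{sec:twist} we prove the following.
\begin{itemize}
\item A point lies on a rotational invariant circle if and only if it passes at every time (Theorem~\ref{thm:exact}). There are no exceptional points or lines.
\item An orbit that passes at time $T$ runs along a rotational curve with flux at most $C/T^2$, where $C$ depends only on bounds for the twist. The exponent $2$ cannot be increased (Theorem~\ref{thm:flux} and \S\ref{sec:sharp}).
\item The test remains correct in the limit when it is run on a finite sample, and a variant has an explicit error probability (Theorems~\ref{thm:line} and~\ref{thm:sample}).
\end{itemize}

The idea that a fold in the frequency curve rules out circles is due to Laskar, Froeschl\'e and Celletti \cite{LFC92}. It corresponds to the easy direction of Theorem~\ref{thm:exact}. Our contributions are the converse and the rate.

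Other rigorous criteria belong to converse KAM theory \cite{Mat84,MP85,Jun91}. Stark \cite{Sta88} proved that an algorithm of this kind eventually certifies any region free of circles. Mather \cite{Mat86} and Boyland and Hall \cite{BH87} characterized the existence of a circle with a prescribed irrational rotation number. Cheng and Sun \cite{CS96} showed that a twist map is foliated by circles exactly when no orbit has conjugate points. That criterion does not characterize individual orbits: minimizing cantori have no conjugate points, and they are also cyclically ordered. Criterion \eqref{eq:test} does reject them. We know of no earlier sharp bound relating the duration of such a test to the flux.

In \S\ref{sec:cross} we relate \eqref{eq:test} to crossings of orbits, and in \S\ref{sec:circles} we prove that it is exact. The flux bound is in \S\ref{sec:barriers}, with one lemma deferred to the appendix. Finite samples are treated in \S\ref{sec:samples}, and \S\ref{sec:conc} lists what remains open.

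\section{Distinguishing orbits by their crossings}\label{sec:cross}

\subsection{Twist maps}\label{sec:twist}

Let $L\in C^2(\bR^2)$ satisfy
\begin{equation}\label{eq:twist}
 L(x+1,x'+1)=L(x,x'),\qquad 0<a\le-\partial_1\partial_2L\le b .
\end{equation}
It generates a map $f(x,y)=(x',y')$ through $y=-\partial_1L(x,x')$ and $y'=\partial_2L(x,x')$. This class contains \eqref{eq:map} whenever $F$ and $\Omega$ are $C^1$, $F$ is periodic with mean zero, and $1/b\le\Omega'\le1/a$. In particular it contains the standard, two-harmonic and asymmetric maps of \cite{SM20}, with $a=b=1$. For general $L$ we define $B_T$ by the last expression in \eqref{eq:B}.

We use $(x,x')$ as coordinates on the plane that covers $M$, and write $f$ for the lift as well. For a point $w$ and $m\in\bZ$, the point $w+m$ is obtained by adding $m$ to both coordinates. The invariant area $\mu$ has density $-\partial_1\partial_2L\in[a,b]$. The map preserves the two ends of $M$. It also has zero net flux: if $U\subset M$ contains a neighborhood of the upper end and misses one of the lower end, then $\mu(fU\setminus U)=\mu(U\setminus fU)$.

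An \emph{orbit} is a sequence $(x_t)_{t\in\bZ}$ satisfying
\[
 E(x_{t-1},x_t,x_{t+1}):=\partial_2L(x_{t-1},x_t)+\partial_1L(x_t,x_{t+1})=0 .
\]
Time shifts and integer translates of orbits are orbits. The function $E$ is strictly decreasing in its first and third arguments. Hence the difference of two distinct orbits changes sign wherever it vanishes. An orbit $x$ \emph{crosses $z$ twice} on a time interval if $x-z$ has strictly alternating signs at three times $r<s<t$ in that interval.

We use two classical results.
\begin{itemize}
\item \emph{Birkhoff's theorem} \cite{Her83,Mat84}. Every rotational invariant circle is a Lipschitz graph over $x$. Moreover, let $U\subset M$ be an invariant open annulus that equals the interior of its closure, contains a neighborhood of the lower end, and misses one of the upper end. Then $\partial U$ is such a graph.
\item \emph{The Aubry--Mather theorem} \cite{Mat82,Ban88}. For each irrational $\rho$ there is a strictly increasing $h:\bR\to\bR$, with $h(\theta+1)=h(\theta)+1$, such that $t\mapsto h(\theta+t\rho)$ is an orbit for every $\theta$.
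\end{itemize}

\subsection{Comparison and ordering}

An orbit $z$ passes at time $T$ exactly when it is the only orbit with endpoints $z_0$ and $z_T$. The first lemma applies the method of sub- and supersolutions \cite{Ang90} to this boundary value problem.

\begin{lem}[Comparison]\label{lem:comp}
Let $z$ pass at time $T$, and let $0\le r<t\le T$. Suppose that $\xi_r\le z_r$, $\xi_t\le z_t$, and $E(\xi_{s-1},\xi_s,\xi_{s+1})\le0$ for $r<s<t$. Then $\xi_s\le z_s$ for $r\le s\le t$. The same holds with the inequalities on $\xi$ and $E$ reversed. In particular, no orbit crosses $z$ twice on $[0,T]$.
\end{lem}

\begin{proof}
Put $\bar\xi_s=\max(\xi_s,z_s)$ for $r\le s\le t$, and $\bar\xi_s=z_s$ otherwise. Write $E_s$ for $E$ evaluated at times $s-1,s,s+1$. By monotonicity, $E_s(\bar\xi)\le0$ for $0<s<T$.

By \eqref{eq:twist}, $L\to\infty$ as $|x'-x|\to\infty$. Thus $\sum_{s=0}^{T-1}L(\zeta_s,\zeta_{s+1})$ has a minimizer among the sequences $\zeta\ge\bar\xi$ with endpoints $z_0,z_T$. It satisfies $E_s(\zeta)\ge0$, with equality where $\zeta_s>\bar\xi_s$. Where $\zeta_s=\bar\xi_s$, we also have $E_s(\zeta)\le E_s(\bar\xi)\le0$. So $\zeta$ is an orbit segment, and uniqueness gives $\bar\xi\le\zeta=z$. The reversed case is symmetric.
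\end{proof}

It follows that an orbit that passes at time $T$ passes at all earlier times. It also follows that \eqref{eq:test} is equivalent to $B_T(y')-B_T(y)$ having the sign of $y'-y$.

\begin{lem}[Ordering]\label{lem:order}
Suppose that no orbit crosses $z$ twice on $[0,T]$. Then $|z_{t+1}-z_t-(z_1-z_0)|\le2$ for $0\le t<T$. Moreover, there are an irrational $\omega$ and an interval of integers $I\subset[0,T]$, of length at least $T/2$, such that
\begin{equation}\label{eq:order}
 s\omega+m<t\omega+m'\ \Longrightarrow\ z_s+m\le z_t+m'\qquad(s,t\in I,\ m,m'\in\bZ).
\end{equation}
\end{lem}

\begin{proof}
With $0\le s<t\le T$ and $m\in\bZ$, define
\[
 \rho_-=\max\Big\{\frac m{t-s}:z_t-z_s\ge m\Big\},\qquad
 \rho_+=\min\Big\{\frac m{t-s}:z_t-z_s\le m\Big\}.
\]
We claim that $\rho_-\le\rho_+$. Otherwise choose an irrational $\rho\in(\rho_+,\rho_-)$, take $h$ from the Aubry--Mather theorem, and set $\Theta(x)=\sup\{\theta:h(\theta)\le x\}$. This function is nondecreasing and commutes with integer translations. The sequence $\vartheta_t=\Theta(z_t)-t\rho$ increases strictly between some two times because $\rho<\rho_-$. It decreases strictly between some two times because $\rho>\rho_+$. Hence $\theta-\vartheta_t$ has strictly alternating signs at three times, for a suitable $\theta$. At those times $h(\theta+t\rho)-z_t$ has the same signs. This double crossing proves the claim.

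The claim gives $|z_{t+1}-z_t-\rho_-|\le1$, and hence the first assertion. If $\rho_-<\rho_+$, any irrational $\omega$ between them satisfies \eqref{eq:order} on $[0,T]$.

Suppose that $\rho_-=\rho_+=p/q$ in lowest terms. The orbit $z_{t+q}-p$ does not cross $z$ twice. So for some $t_0$ the sequence $d_t=z_{t+q}-p-z_t$, $0\le t\le T-q$, has one weak sign for $t<t_0$ and one for $t\ge t_0$. Let $I$ be the longer of $[0,t_0]$ and $[t_0,T]$. On $I$ all the differences $z_{t+jq}-z_t-jp$, $j\ge1$, have one weak sign. Choose $\omega-p/q$ of that sign, and so small that no other fraction with denominator at most $T$ lies between $\omega$ and $p/q$. Then \eqref{eq:order} holds.
\end{proof}

\section{Rotational invariant circles}\label{sec:circles}

For a point $w=(\xi,\xi')$, define the open wedges
\[
 Q^+(w)=\{x<\xi,\ x'>\xi'\},\qquad Q^-(w)=\{x>\xi,\ x'<\xi'\}.
\]
Given an orbit $z$, put $w_t=(z_t,z_{t+1})$. Thus $Q^+(w_0)$ consists of the points that overtake $z$ in the first step. Let $P^\pm$ be the projections of $Q^\pm(w_0)$ to $M$. These sets are disjoint, open and connected. The set $P^+$ contains a neighborhood of the upper end, and $P^-$ one of the lower end. The rest of $M$ is the projection of the square $[z_0,z_0+1]\times[z_1,z_1+1]$.

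The \emph{flux past $w_0$}, denoted $\Phi(w_0)$, is the area of the set of points of $P^+$ whose forward orbit enters $P^-$ before it returns to $P^+$.

\begin{thm}[Exact criterion]\label{thm:exact}
For any orbit $z$ of a map satisfying \eqref{eq:twist}, the following are equivalent:
\begin{enumerate}
\item[(i)] $z$ lies on a rotational invariant circle;
\item[(ii)] $z$ passes at every time $T\ge1$;
\item[(iii)] no orbit crosses $z$ twice on $[0,\infty)$;
\item[(iv)] $\Phi(w_0)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Birkhoff's theorem the circle is $x'=g(x)$ for an increasing homeomorphism $g$. The region above it is invariant. An orbit that starts above $z$ on the same vertical therefore has $x_{t+1}>g(x_t)$, so $x_t>z_t$ for all $t\ge1$. Orbits that start below are treated in the same way.

(ii)$\Rightarrow$(iii). This is Lemma~\ref{lem:comp}.

(iii)$\Rightarrow$(iv). Suppose that $\Phi(w_0)>0$. Then there are $n\ge1$, $m\in\bZ$ and a nonempty bounded open set $D\subset Q^+(w_0)$ with $f^nD-m\subset Q^-(w_0)$. Let $x$ be an orbit that starts in $D$. Both $x_t$ and $x_{t+n}-m$ cross $z$ in the first step, and neither can cross back. Thus
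\begin{equation}\label{eq:squeeze}
 x_{t+n}-m\le z_t\le x_t\quad(t\ge1),\qquad\text{whereas}\qquad x_n-m>z_0>x_0 .
\end{equation}
The function $x_n-x_0-m$ is well defined on $M$. By \eqref{eq:squeeze} it is positive on $D$ and nonpositive on $f^tD$ for every $t\ge1$. So the forward images of $D$ are pairwise disjoint in $M$.

On the other hand, \eqref{eq:squeeze} gives $z_t\le x_t\le z_{t-n}+m$ for $t>n$, and $z$ has bounded increments by Lemma~\ref{lem:order}. Hence all these images lie in one band of finite area. This contradicts area preservation.

(iv)$\Rightarrow$(i). An orbit that goes from $P^+$ to $P^-$ has a last visit to $P^+$ before it first enters $P^-$. So by (iv) the open sets $f^tP^+\cap P^-$, $t\ge0$, have zero area and are empty.

The set $S=\bigcup_{t\ge0}f^tP^+$ satisfies $fS\subset S$. Zero net flux then gives $\mu(S\setminus fS)=0$, so every $f^{-t}S$ agrees with $S$ up to a null set. The open sets $f^{-t}P^+\cap P^-$ are therefore empty as well. Consequently $A=\bigcup_{t\in\bZ}f^tP^+$ is an invariant open set that misses $P^-$. It is connected, because each $f^tP^+$ is connected and contains a neighborhood of the upper end.

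Let $U$ be the component of $M\setminus\overline A$ that contains $P^-$. It is invariant and equals the interior of its closure. Adding the two ends turns $M$ into a sphere, in which the closure of $A$ is connected and so has only disks as complementary components. Thus $U$ is an annulus, and Birkhoff's theorem shows that $\partial U$ is a rotational invariant circle. Finally $w_0\in\overline{P^-}\cap\overline{P^+}\subset\overline U\setminus U$, so $w_0\in\partial U$.
\end{proof}

The breakup parameter, estimated numerically in \cite{SM20}, is thus a monotone limit of upper bounds.

\begin{cor}[Breakup]
Consider \eqref{eq:map} with $\Omega(y)=y$ and force $kF$, for $k\in[0,k_{\max}]$. Let $k_T$ be the supremum of the $k$ for which some point of the line $x=x_0$ passes at time $T$. Then $k_T$ decreases to the largest $k\in[0,k_{\max}]$ for which a rotational invariant circle exists.
\end{cor}

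\begin{proof}
Every rotational circle meets the line, so each $k_T$ is an upper bound. Choose parameters within $1/T$ of $k_T$ that have passing points. Since $B_T(y+1)=B_T(y)+1$, these points can be taken in $[0,1]$. Pass to a convergent subsequence. A double crossing persists under small changes of the point and the parameter, so the limit orbit satisfies (iii) at the parameter $\lim k_T$.
\end{proof}

\section{Partial barriers}\label{sec:barriers}

We now ask what passing at one finite time implies. Put $u=(x+x')/2$ and $v=(x'-x)/2$, so that $dx\,dx'=2\,du\,dv$. A \emph{barrier} is a curve $\Gamma=\{v=\gamma(u)\}$, where $\gamma$ has period one and Lipschitz constant at most one. Equivalently, both $x$ and $x'$ are nondecreasing along this rotational curve. Every rotational invariant circle is a barrier.

If $U=\{v>\gamma(u)\}$, the \emph{flux} of $\Gamma$ is $\mu(fU\setminus U)$, computed in $M$ \cite{MMP84}. It vanishes exactly when $\Gamma$ is invariant. If $w\in\Gamma$, then $Q^+(w)$ lies above $\Gamma$ and $Q^-(w)$ lies below it. Each passage from one wedge to the other must leave $U$, so $\Phi(w)$ is at most the flux of $\Gamma$.

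\subsection{The flux of an accepted orbit}

\begin{thm}[Finite-time guarantee]\label{thm:flux}
Let $T\ge45$, and let $z$ pass at time $T$. Then some barrier contains at least $T/5$ consecutive points $w_t$, $0\le t<T$, and has flux at most
\[
 C_0\,\frac{b^2}{a\,T^2},\qquad C_0=128000 .
\]
\end{thm}

We have not tried to optimize $C_0$. Crossing a barrier of flux $\varphi$ out of a region of unit area takes a mean time of order $1/\varphi$ \cite{MMP84}. The theorem says that the test rejects an orbit after a time of order $\varphi^{-1/2}$ if every barrier through its points has flux at least $\varphi$.

The proof builds a long nested family of barriers through the orbit. Iterating regions that have been filled in along verticals goes back to Birkhoff; see \cite{LC87}. The new ingredient is the following lemma, proved in Appendix~\ref{app}. It says that barriers of small flux through a long ordered segment form at most two thin bundles. The two separatrices of a pendulum show that both bundles can occur.

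\begin{lem}[Three barriers]\label{lem:three}
Let $n\ge1$, and let $z$ satisfy \eqref{eq:order} on $[0,2n+1]$. Let $\gamma^-\le\gamma\le\gamma^+$ define barriers that contain $w_0,\dots,w_{2n}$ and have flux at most $\varphi$. Then for every $u$,
\[
 a\,\min\{\gamma^+(u)-\gamma(u),\ \gamma(u)-\gamma^-(u)\}^2\le8\varphi+b/n^2 .
\]
\end{lem}

We also use an elementary observation. Suppose that two nested barriers contain points $\underline w$ and $\overline w$ with the same $u$, whose $v$ coordinates differ by $\delta>0$. Then the region between the barriers contains the square $Q^+(\underline w)\cap Q^-(\overline w)$, which has side $\delta$, and
\begin{equation}\label{eq:square}
 \mu\big(Q^+(\underline w)\cap Q^-(\overline w)\big)\ge a\delta^2 .
\end{equation}
If the barriers have a common point, then $\delta\le1$, so the square embeds in $M$.

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
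Let $n=\lfloor(T-2)/8\rfloor$. Then $n\ge T/10$ and $4n+1\le T/2$. By Lemma~\ref{lem:order} we may shift the time index so that $[-n,3n+1]$ lies in the original window and \eqref{eq:order} holds on it. Define open sets in the plane by
\[
 U_0=\bigcup_{0\le t\le2n,\ m\in\bZ}Q^+(w_t+m),\qquad
 U_{j+1}=\bigcup_{w\in U_j\cup fU_j}Q^+(w).
\]
Since $U_j$ is open, $U_{j+1}\supset U_j\cup fU_j$.

\emph{Step 1: for $j\le n$, the set $U_j$ misses $Q^-(w_t+m')$ for all $0\le t\le2n$ and $m'\in\bZ$.}
By induction, each point of $U_j$ is the last point of a chain $c_0,\dots,c_i$ with $i\le j$, $c_0\in U_0$, and $c_{l+1}\in\overline{Q^+(fc_l)}$. Let $\xi_0$ be the first coordinate of $c_0$, and let $\xi_{l+1}$ be the second coordinate of $c_l$. Then $\xi_l$ is at least the first coordinate of $c_l$, and $\xi_{l+2}$ is at least the second coordinate of $fc_l$. Hence $E(\xi_l,\xi_{l+1},\xi_{l+2})\le0$ for $0\le l<i$.

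Suppose that $c_0\in Q^+(w_s+m)$ and $c_i\in Q^-(w_t+m')$, with $0\le s,t\le2n$. For $0\le l\le i+1$ put $Z_l=z_{s+l}+m$ and $Z'_l=z_{t-i+l}+m'$. Then
\[
 \xi_0<Z_0,\qquad\xi_1>Z_1,\qquad\xi_i>Z'_i,\qquad\xi_{i+1}<Z'_{i+1}.
\]
All the indices of $z$ lie in $[-n,3n+1]$, so \eqref{eq:order} gives $Z'\le Z$ or $Z\le Z'$. In either case $\xi$ lies below the larger sequence at both ends and above it at some time. This contradicts Lemma~\ref{lem:comp}.

\emph{Step 2: the barriers.}
Each wedge $Q^+(\tilde w)$ is the cone $v>\tilde v+|u-\tilde u|$. By Step 1, for $j\le n$ the set $U_j$ is the region above a barrier $\Gamma_j=\{v=\gamma_j(u)\}$ that contains $w_0,\dots,w_{2n}$. Moreover $\gamma_0\ge\dots\ge\gamma_n$. The flux of $\Gamma_j$ is at most the area in $M$ of the layer $U_{j+1}\setminus U_j$.

List the areas of the $n$ layers in increasing order, $\lambda_1\le\dots\le\lambda_n$, and set $\sigma_i=\lambda_1+\dots+\lambda_i$. It suffices to bound $\lambda_1$. We may assume that $\lambda_1\ge b/n^2$, since otherwise we are done.

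\emph{Step 3: a Riccati inequality.}
Fix $i$, and consider the barriers $\Gamma_j$ that bound the $i$ smallest layers from above. All have flux at most $\lambda_i$. Put $\delta=\sqrt{\lambda_i/a}$. By Lemma~\ref{lem:three}, at every $u$ each of these barriers is within $3\delta$ of the highest or the lowest of them. By \eqref{eq:square}, each of the $i$ layers has thickness at most $\delta$ in $v$. The layers therefore lie in two strips of thickness $4\delta$. Since $d\mu\le2b\,du\,dv$, we get $\sigma_i\le16b\delta$. That is,
\[
 \sigma_i^2\le K\lambda_i,\qquad K=256\,b^2/a .
\]
For $i\ge2$ it follows that
\[
 \frac1{\sigma_{i-1}}-\frac1{\sigma_i}=\frac{\lambda_i}{\sigma_{i-1}\sigma_i}\ge\frac1K .
\]
Summing gives $\sigma_i\le K/(n-i)$ for $i<n$. With $i=\lfloor n/2\rfloor$ we obtain
\[
 \lambda_1\le\frac{\sigma_i}{i}\le\frac{K}{i(n-i)}\le\frac{5K}{n^2}\le\frac{500K}{T^2}.\qedhere
\]
\end{proof}

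\subsection{The standard map attains the exponent}\label{sec:sharp}

Take the standard map with $k=4/T^2$ and $T\ge2$. Its generating function is $L=\frac12(x'-x)^2+\frac k{4\pi^2}\cos2\pi x$. With the endpoints fixed, the Hessian of the action on $[0,T]$ is bounded below by $4\sin^2(\pi/2T)-k>0$. The action is strictly convex, so every orbit passes at time $T$. This includes the elliptic fixed point $z_t\equiv0$.

Write any barrier through this point as $x'=g(x)$, with $g$ nondecreasing and possibly multivalued, and let $g^{-1}$ be its generalized inverse. Up to null sets, $U=\{x'>g(x)\}$ and $fU=\{x'>2x+F(x)-g^{-1}(x)\}$. Young's inequality gives $\int_0^{1/2}(g+g^{-1})\,dx\ge\frac14$. The flux is therefore at least
\[
 \int_0^{1/2}\big(g+g^{-1}-2x-F\big)\,dx\ \ge\ -\int_0^{1/2}F\,dx=\frac{k}{2\pi^2}=\frac{2}{\pi^2T^2}.
\]
Thus Theorem~\ref{thm:flux} is optimal up to the value of $C_0$.

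\section{Finite samples}\label{sec:samples}

Suppose that we iterate $N$ initial conditions $Y_1,\dots,Y_N$ on a vertical line. Reject $Y_i$ if
\begin{equation}\label{eq:invert}
 (Y_j-Y_i)\big(B_t(Y_j)-B_t(Y_i)\big)<0\quad\text{for some } j\le N,\ t\le T .
\end{equation}
After one initial sort, this requires only a running maximum and a running minimum at each time. The cost is $O(NT)$, the same order as that of computing the weighted averages.

\begin{thm}[Fraction of circles]\label{thm:line}
Let $\mathcal C$ be the set of points of the line that lie on rotational invariant circles. No point of $\mathcal C$ is ever rejected by \eqref{eq:invert}. If the $Y_i$ are independent with a common law $\eta$ of full support, then the accepted fraction converges almost surely to $\eta(\mathcal C)$ as $\min(N,T)\to\infty$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:comp}. If $y\notin\mathcal C$, another orbit from the line meets its orbit at some time $t\ge2$. Their difference changes sign there, so they are in inverted order at time $t-1$ or $t+1$. The same inversion occurs for an open set of initial conditions.

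Let $\mathcal C_J$ be the set of $y$ that have no inversion with $Y_1,\dots,Y_J$ up to time $J$. The sample is almost surely dense, so $\mathcal C_J$ decreases to $\mathcal C$. For $N,T\ge J$, the accepted fraction lies between the empirical measures of $\mathcal C$ and $\mathcal C_J$. Apply the strong law of large numbers, conditionally on $Y_1,\dots,Y_J$, and then let $J\to\infty$.
\end{proof}

When $\Omega(y)=y$, the identity $B_t(y+1)=B_t(y)+1$ allows one to use a uniform sample of $[0,1]$ together with its integer translates. The proof is unchanged.

A two-dimensional sample gives an explicit error probability. To test an orbit $z$, choose a bounded band $\mathcal B\subset M$ that contains the bounded sets $P^+\setminus f^{-1}P^+$ and $P^-\setminus fP^-$. Draw $N$ independent points uniformly from $\mathcal B$, and compute their orbits and $z$ for $|t|\le T+1$. Reject $z$ if either of the following occurs:
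\begin{enumerate}
\item[(a)] for some $1\le n\le T$, an integer lies strictly between $z_0-z_{-n}$ and $z_{n+1}-z_1$;
\item[(b)] an integer translate of a sample orbit crosses $z$ twice.
\end{enumerate}

\begin{thm}[Error probability]\label{thm:sample}
This test never rejects an orbit on a rotational invariant circle. Any other orbit has $\Phi=\Phi(w_0)>0$, and is accepted with probability at most
\[
 \exp\Big(-\frac{N\,(\Phi-b/T)}{2\mu(\mathcal B)}\Big).
\]
\end{thm}

\begin{proof}
On a circle the dynamics preserves order, which excludes (a). Theorem~\ref{thm:exact}, applied to $w_{-T-1}$, excludes (b).

Now let $z$ be any orbit for which (a) does not occur. Let $D_n$ be the set of points of $P^+$ whose first forward visit to $P^+\cup P^-$ is at time $n\ge1$ and is in $P^-$. Then $\Phi=\sum_n\mu(D_n)$. As in Kac's lemma, the sets $f^jD_n$, $1\le j<n$, are pairwise disjoint. They lie outside $P^+\cup P^-$, in a set of area at most $b$. Hence $\sum_{n>T}\mu(D_n)\le b/T$.

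For $w\in D_n$ with $n\le T$, lift its orbit so that, for some integer $m$,
\[
 x_0<z_0,\qquad x_1>z_1,\qquad x_n-m>z_0,\qquad x_{n+1}-m<z_1 .
\]
Since (a) does not occur, $z_{n+1}-z_1\ge m$ or $z_0-z_{-n}\le m$. In the first case $x_t-z_t$ has signs $-,+,-$ at $t=0,1,n+1$. In the second, $x_{t+n}-m-z_t$ has these signs at $t=-n,0,1$. So one of the points $w,f^nw\in\mathcal B$ would trigger (b).

The map $w\mapsto f^{n(w)}w$ is injective and preserves area. The points of $\mathcal B$ that trigger (b) therefore have area at least $(\Phi-b/T)/2$, and the bound follows.
\end{proof}

\section{Conclusions and future work}\label{sec:conc}

For twist maps, rotational invariant circles can be identified from Birkhoff averages with no cutoff and no symmetry. The test \eqref{eq:test} keeps every circle, however rough, and eventually discards every other orbit, whether it belongs to an island, a cantorus or a chaotic region. Its resolution in flux at time $T$ is of order $T^{-2}$.

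The results have limits. They assume exact arithmetic, and we report no computations. They use the twist condition, so they do not cover the nontwist map studied in \cite{SM20}. The test does not divide the rejected orbits into islands and chaos; weighted averages remain the tool for that, and for computing rotation numbers to high precision.

Finally, Theorem~\ref{thm:flux} compares an orbit with its whole vertical line, while the sampled test of Theorem~\ref{thm:sample} is guaranteed only for orbits of length of order $1/\Phi$. It would be useful to know whether a sample of polynomial size can attain the length $\Phi^{-1/2}$.

\appendix
\section{Nested barriers}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
\emph{Step 1: the rotation.}
Choose $q\in\{1,\dots,n\}$ and $p\in\bZ$ to minimize $|q\omega-p|$. Then $p$ and $q$ are coprime. The $n+1$ open intervals with endpoints $t\omega$ and $(t+q)\omega-p$, $0\le t\le n$, are disjoint modulo one. In particular $|q\omega-p|<1/q$. Hence the set
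\[
 X=\{t\omega+m:0\le t<q,\ m\in\bZ\}
\]
has exactly one point in each cell of a partition of $\bR$ into half-open intervals of length $1/q$. Its gaps are shorter than $2/q$, and an interval shorter than $2/q$ contains at most three of its points.

Bounds on overlap transfer from the rotation to the orbit. Indeed, suppose that a point is interior to several intervals with endpoints of the form $z_t+m$. Every left endpoint is then less than every right endpoint. By \eqref{eq:order}, the corresponding intervals with endpoints $t\omega+m$ also share an interior point.

\emph{Step 2: the marginals.}
Let $\Gamma$ be the middle barrier, and let $A$ be the region between $\Gamma$ and either one of the other two. Define periodic measures on $\bR$ by
\[
 \nu(J)=\mu(A\cap\{x\in J\}),\qquad
 \nu'(J)=\mu(A\cap\{x'\in J\})=\mu(fA\cap\{x\in J\}).
\]
They have no atoms. We write $\nu[\alpha,\beta]$ for the oriented integral $\int_\alpha^\beta d\nu$. In $M$, both $A\setminus fA$ and $fA\setminus A$ have area at most $2\varphi$. So if intervals $J_t$ cover almost every point of $\bT$ at most $r$ times, then
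\begin{equation}\label{eq:leak}
 \Big|\sum_t(\nu-\nu')(J_t)\Big|\le2r\varphi .
\end{equation}

Let $(\zeta,\zeta')$ be one of the points $w_t+m$, $0\le t\le2n$. The region $A$ misses both wedges at this point, so $1_{x<\zeta}=1_{x'<\zeta'}$ almost everywhere on $A$. For any $(\xi,\xi')$, the function $1_{x<\xi}-1_{x'<\xi'}$ is almost everywhere the indicator of $Q^+(\xi,\xi')$ minus that of $Q^-(\xi,\xi')$. Integrating over $A$ gives
\begin{equation}\label{eq:cross}
 \nu[\zeta,\xi]-\nu'[\zeta',\xi']=R(\xi,\xi'):=\mu\big(A\cap Q^+(\xi,\xi')\big)-\mu\big(A\cap Q^-(\xi,\xi')\big).
\end{equation}

\emph{Step 3: the closest returns carry little area.}
For $0\le t\le n$, let $G_t$ be the interval with endpoints $z_t$ and $z_{t+q}-p$, and put $\Delta_t=\nu[z_t,z_{t+q}-p]$. These intervals have the same orientation. By Step 1 their interiors are disjoint modulo one.

Since $R(w_{t+q}-p)=0$, \eqref{eq:cross} gives $\Delta_t=\nu'[z_{t+1},z_{t+q+1}-p]$. Telescoping and \eqref{eq:leak} then show that $|\Delta_s-\Delta_t|\le2\varphi$ for $0\le s,t\le n$.

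Because $\sum_t|G_t|\le1$, some $t<n$ has $|G_t|+|G_{t+1}|\le2/n$. Up to a null set, the part of $A$ over $G_t$ lies in $G_t\times G_{t+1}$. So $|\Delta_t|\le b/n^2$ for this $t$, and therefore
\begin{equation}\label{eq:gap}
 |\Delta_s|\le2\varphi+b/n^2\qquad(0\le s\le n).
\end{equation}

\emph{Step 4: following the middle barrier.}
Fix $u$, and let $(\xi_0,\xi_1)$ be the corresponding point of $\Gamma$. The points $w_t+m$, $0\le t<q$, occur along $\Gamma$ in the order of $X$. So $(\xi_0,\xi_1)$ lies between $w_s+m$ and $w_{s'}+m'$, where $s\omega+m<s'\omega+m'$ are consecutive in $X$. Put $\zeta_t=z_{s+t}+m$ and $\tilde\zeta_t=z_{s'+t}+m'$.

For $0\le t<q$, the monotone curve $\Gamma$ contains $(\zeta_t,\zeta_{t+1})$ and $(\tilde\zeta_t,\tilde\zeta_{t+1})$. We can therefore choose $\xi_2,\dots,\xi_q$ successively so that $(\xi_t,\xi_{t+1})\in\Gamma$ and $\zeta_t\le\xi_t\le\tilde\zeta_t$. This choice does not depend on $A$. By Step 1, the interiors of the intervals $[\zeta_t,\xi_t]$, $1\le t\le q$, cover each point of $\bT$ at most three times.

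Sum \eqref{eq:cross} over $0\le t<q$. Periodicity gives
\[
 \nu[\zeta_q,\xi_q]=-\Delta_s+\nu[\zeta_0,\xi_0]+\nu[\xi_0,\xi_q-p],
\]
and so
\begin{equation}\label{eq:sum}
 \sum_{t=0}^{q-1}R(\xi_t,\xi_{t+1})+\nu[\xi_0,\xi_q-p]
 =\Delta_s+\sum_{t=1}^{q}(\nu-\nu')[\zeta_t,\xi_t].
\end{equation}
By \eqref{eq:leak} and \eqref{eq:gap}, the right side is at most $8\varphi+b/n^2$ in absolute value.

If $\xi_q-p\ge\xi_0$, take $A$ to be the region above $\Gamma$. It misses the lower wedge of every point of $\Gamma$, so every term on the left of \eqref{eq:sum} is nonnegative. By \eqref{eq:square},
\[
 a\big(\gamma^+(u)-\gamma(u)\big)^2\le R(\xi_0,\xi_1)\le8\varphi+b/n^2 .
\]
If $\xi_q-p<\xi_0$, take $A$ to be the region below $\Gamma$. Every term on the left is then nonpositive, and the same bound holds for $\gamma(u)-\gamma^-(u)$.
\end{proof}

\end{document}
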